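\documentclass[final,3p,times]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}
\begin{frontmatter}

\title{Critical curves for weak solutions of weakly coupled systems of semilinear wave equations in high dimensions without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study two weakly coupled systems of semilinear wave equations: the $p$ - $q$ system, with nonlinear terms $|v|^q,|u|^p$, and the system of mixed type, with nonlinear terms $|v|^q,|\partial_tu|^p$. In every dimension $n\geqslant7$, and without any symmetry of the data, we determine the entire critical curve for the existence of global weak solutions with small data. For the $p$ - $q$ system it is the curve of Del Santo-Georgiev-Mitidieri. For the mixed system, the curve found by Hidano-Yokoyama, Ikeda-Sobajima-Wakasa and Palmieri-Takamura is sharp exactly where $q$ is at least the Glassey exponent, and a different arc takes its place elsewhere. The main step is to show by convex integration that every strict supersolution can be turned into a solution with the same Cauchy data. The perturbations are high frequency waves which are emitted from one focal set and absorbed at another. The resulting solutions lie in the Lebesgue spaces determined by the nonlinear terms, and they are not unique.
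\end{abstract}

\begin{keyword}
Semilinear weakly coupled system; Critical curve; Global existence; Mixed nonlinearities; Convex integration.
\MSC[2020] Primary 35L71 \sep 35A01; Secondary 35D30 \sep 35B33 \sep 35B44
\end{keyword}
\end{frontmatter}

\section{Introduction}

This paper deals with the global solvability of the weakly coupled system
\begin{align}\label{sys}
\begin{cases}
u_{tt}-\Delta u=|v|^q, & x\in\R^n,\ t>0,\\
v_{tt}-\Delta v=|\partial_t^\kappa u|^p, & x\in\R^n,\ t>0,\\
(u,u_t,v,v_t)(0,x)=\varepsilon(u_0,u_1,v_0,v_1)(x), & x\in\R^n,
\end{cases}
\end{align}
where $p,q>1$, $\varepsilon>0$ and $\kappa\in\{0,1\}$. The choice $\kappa=0$ gives the $p$ - $q$ system, and $\kappa=1$ gives the system with mixed nonlinear terms. We look for the curve in the $p$ - $q$ plane that separates global existence for small data from nonexistence.

The model for this question is the single equation $u_{tt}-\Delta u=|u|^p$. Its critical power is the positive root of $(n-1)p^2-(n+1)p-2=0$, as John \cite{John} proved for $n=3$ and Strauss \cite{Str} conjectured in general. In high dimensions the blow-up part is due to \cite{Sid,YZ,Zhou}. The existence part for general data is due to Georgiev-Lindblad-Sogge \cite{GLS} (see also \cite{Tat}), who constructed weak solutions in weighted Lebesgue spaces. For the nonlinearity $|\partial_tu|^p$ the corresponding power is the Glassey exponent $p_{\mathrm{Gla}}(n)\doteq\frac{n+1}{n-1}$; see \cite{HWY} for the radial case in high dimensions.

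For $\kappa=0$, Del Santo-Georgiev-Mitidieri \cite{DGM} introduced the quantity
\begin{align}\label{G0}
\Gamma_0(n,p,q)\doteq\max\left\{\frac{q+2+p^{-1}}{pq-1},\frac{p+2+q^{-1}}{pq-1}\right\}-\frac{n-1}2 .
\end{align}
Small solutions may blow up when $\Gamma_0\geqslant0$, and in low dimensions this condition is known to be sharp, see \cite{DGM,DelS,KO,AKT,KTW}. In high dimensions the existence theory is much less complete. To our knowledge, the available results either rely on the estimates of \cite{GLS} and reach only a part of the curve $\Gamma_0=0$ near the diagonal \cite{DGM,GTZ}, or concern radial solutions \cite{Kur}. The obstacle is that $p$ and $q$ are close to $1$, so that the nonlinear terms cannot be differentiated enough times to obtain pointwise bounds. The recent results of Dai-Liu-Wang \cite{DLW} on systems of derivative type are restricted to radial data for the same reason.

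For $\kappa=1$, Hidano-Yokoyama \cite{HY} and Ikeda-Sobajima-Wakasa \cite{ISW} established blow-up in the region $\max\{\Theta_1,\Theta_2\}\geqslant0$, where
\[
\Theta_1\doteq\frac{q+1+p^{-1}}{pq-1}-\frac{n-1}2,\qquad \Theta_2\doteq\frac{2+q^{-1}}{pq-1}-\frac{n-1}2 .
\]
Palmieri-Takamura \cite{PT}, whose work is our starting point, extended the subcritical result to damping terms in the scattering case and improved some of the lifespan bounds in the critical case. The only matching existence result known to us is in \cite{HY}, for radial data with $n=3$, $q>2$ and $2<p<3$. As we shall see, the threshold is governed by
\begin{align}\label{G1}
\Gamma_1(n,p,q)\doteq\max\{\Theta_1,\Theta_3\},\qquad \Theta_3\doteq\frac{p+1+(pq)^{-1}}{pq-1}-\frac{n-1}2 .
\end{align}

Our approach starts from the fact that the blow-up proofs use only the inequalities $\Box u\geqslant|v|^q$ and $\Box v\geqslant|\partial_t^\kappa u|^p$. For $\Gamma_\kappa<0$ these inequalities have explicit global solutions, and we show that for $n\geqslant7$ one can pass from the inequalities to the equations. Since the nonlinear terms are convex, adding an oscillating or concentrating perturbation increases their local averages and so reduces the gap in the inequality. The difficulty is that a wave of frequency $\ell^{-1}$, cut off in the usual way, produces an error of size $\ell^{-1}$. We use a wave that focuses twice, each time in three directions, and cut it off close to the two focal sets. The error is then small in $L^1$, and it is dominated by a function which is superharmonic near those sets.

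The general scheme is convex integration, which goes back to Nash \cite{Nash}. We use a qualitative version in the spirit of De Lellis-Sz\'ekelyhidi \cite{DS}; for concentrated perturbations see \cite{MS}. Qu-Zhang \cite{QZ} have recently applied convex integration to the nonuniqueness of singular weak solutions of a semilinear wave equation. The effect of focusing on $L^p$ estimates is classical \cite{Lit}, and so are progressive waves whose fronts are Dupin cyclides \cite{Fri}. Our supersolutions are modelled on self-similar solutions, cf.\ \cite{Pec}. The nonexistence proof combines the test functions of \cite{MP} and \cite{YZ}, the latter being superposed as in \cite{Zhou,ISW,PT}.

We work with the following notion of solution. Throughout, $u_0,u_1,v_0,v_1\in\mathcal C_0^\infty(B_R)$.

\begin{defn}\label{def}
Let $0<T\leqslant\infty$. A pair $u,v\in L^1_{\mathrm{loc}}([0,T)\times\R^n)$ vanishing for $|x|>t+R$ is a weak solution of \eqref{sys} on $[0,T)$ if $\partial_t^\kappa u\in L^p((0,T')\times\R^n)$ and $v\in L^q((0,T')\times\R^n)$ for every $T'<T$, and
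\begin{align}
\int_0^T\!\!\int_{\R^n}u\,\Box\psi\,dx\,dt&=\int_0^T\!\!\int_{\R^n}|v|^q\psi\,dx\,dt+\varepsilon\int_{\R^n}\big(u_1\psi(0,\cdot)-u_0\psi_t(0,\cdot)\big)\,dx,\label{wu}\\
\int_0^T\!\!\int_{\R^n}v\,\Box\psi\,dx\,dt&=\int_0^T\!\!\int_{\R^n}|\partial_t^\kappa u|^p\psi\,dx\,dt+\varepsilon\int_{\R^n}\big(v_1\psi(0,\cdot)-v_0\psi_t(0,\cdot)\big)\,dx\label{wv}
\end{align}
for all $\psi\in\mathcal C_0^\infty([0,T)\times\R^n)$. The lifespan $T(\varepsilon)$ is the supremum of all $T$ for which such a solution exists.
\end{defn}

Our main result is the following.

\begin{thm}\label{ThmE}
Let $n\geqslant7$ and $\kappa\in\{0,1\}$. Suppose that $p,q>1$ satisfy $\Gamma_\kappa(n,p,q)<0$ and
\begin{align}\label{H}
pq<\max\{p,q\}+2 .
\end{align}
Then, for any $u_0,u_1,v_0,v_1\in\mathcal C_0^\infty(B_R)$, there is $\varepsilon_0>0$ such that \eqref{sys} has a weak solution on $[0,\infty)$ whenever $0<\varepsilon\leqslant\varepsilon_0$. In fact, it has infinitely many.
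\end{thm}

\begin{rem}\label{remH}
Condition \eqref{H} is open and does not depend on $n$. If $n\geqslant7$ and $\Gamma_\kappa\geqslant0$, then $3(pq-1)\leqslant\max\{p,q\}+3$, which implies \eqref{H}. Hence \eqref{H} holds in a neighbourhood of the whole curve $\Gamma_\kappa=0$.
\end{rem}

The next theorem shows that the condition $\Gamma_\kappa<0$ is sharp in the same class of solutions.

\begin{thm}\label{ThmN}
Let $n\geqslant2$, $\kappa\in\{0,1\}$, $p,q>1$ and $\Gamma_\kappa(n,p,q)\geqslant0$. Suppose that the data are nonnegative, $(u_0,u_1)\not\equiv0$ and $(v_0,v_1)\not\equiv0$. Then there is no $\varepsilon>0$ for which \eqref{sys} has a weak solution on $[0,\infty)$. If $\Gamma_\kappa>0$, then $T(\varepsilon)\leqslant C\varepsilon^{-1/\Gamma_\kappa}$ for $0<\varepsilon\leqslant1$. If in addition $n\geqslant7$, then
\begin{align}\label{life}
\lim_{\varepsilon\to0}\frac{\log T(\varepsilon)}{\log(1/\varepsilon)}=\frac1{\Gamma_\kappa(n,p,q)} .
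\end{align}
\end{thm}

Theorem \ref{ThmE} and the lower bound in \eqref{life} rest on a local statement, which needs no smallness. Let $Q\subset\R^{1+n}$ be open and bounded. We call $\bar u,\bar v\in\mathcal C^2(\overline Q)$ a \emph{strict supersolution} in $Q$ if
\[
\Box\bar u>|\bar v|^q,\qquad\Box\bar v>|\partial_t^\kappa\bar u|^p\qquad\mbox{in }Q .
\]

\begin{thm}\label{ThmH}
Let $n\geqslant7$, $\kappa\in\{0,1\}$, and let $p,q>1$ satisfy \eqref{H}. Let $(\bar u,\bar v)$ be a strict supersolution in $Q$. Then there are functions $z_1,z_2$, with $z_1,\partial_t^\kappa z_1\in L^p(\R^{1+n})$ and $z_2\in L^q(\R^{1+n})$ all vanishing outside $Q$, such that
\begin{align}\label{hp}
\Box z_1=\mathbf 1_Q\big(|\bar v+z_2|^q-\Box\bar u\big),\qquad
\Box z_2=\mathbf 1_Q\big(|\partial_t^\kappa(\bar u+z_1)|^p-\Box\bar v\big)\qquad\mbox{in }\mathcal D'(\R^{1+n}).
\end{align}
Given $\vartheta>0$ and a finite set $\cF\subset\mathcal C(\overline Q)$, one can also require that $|\int\psi\,\partial_t^\kappa z_1|\leqslant\vartheta$ and $|\int\psi z_2|\leqslant\vartheta$ for all $\psi\in\cF$.
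\end{thm}

We stress that our solutions are weak solutions in the sense of Definition \ref{def}. We do not claim that they have finite energy.

The paper proceeds as follows. Section \ref{S2} constructs the two kinds of perturbations. Section \ref{S3} uses them in an iteration argument that proves Theorem \ref{ThmH}. Section \ref{S4} provides supersolutions with prescribed data, and Section \ref{S5} completes the proof of Theorem \ref{ThmE}. Theorem \ref{ThmN} is proved in Section \ref{S6}. In Section \ref{S7} we compare the results with earlier ones.

\subsection*{Notations}
We write $\Box=\partial_t^2-\Delta$, and $B_R$ is the open ball of radius $R$ centred at the origin. The relation $f\lesssim g$ stands for $f\leqslant Cg$, and $f\asymp g$ for $f\lesssim g\lesssim f$. The conjugate exponent of $p$ is $p'$. We put
\[
m\doteq\frac{n-1}2,\qquad\sigma\doteq t+R-|x|,\qquad a\doteq\frac{2q+2-\kappa}{pq-1},\qquad b\doteq\frac{(2-\kappa)p+2}{pq-1},
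\]
so that
\begin{align}\label{ab}
pa=b+2,\qquad qb=a+2-\kappa,\qquad\Gamma_\kappa=\max\Big\{a-\frac1p,\ b-\frac1{p^\kappa q}\Big\}-m .
\end{align}

\section{Auxiliary functions}\label{S2}

In Sections \ref{S2} and \ref{S3} we assume $n\geqslant7$. Unless otherwise stated, constants depend only on $n,p,q$.

Write $x=(x',x'',y)\in\R^4\times\R^3\times\R^{n-7}$ and set
\[
r\doteq|x'|,\qquad\rho\doteq|x''|,\qquad S\doteq\big((1-r)^2+\rho^2\big)^{1/2}.
\]
The two focal sets are $\{r=0\}$ and $\{S=0\}$. They are disjoint submanifolds of $\R^n$ of codimension four, and $r$ and $S$ are the distances from them. Fix a smooth function $D:\R^n\to[0,\frac12]$ which equals $r^2$ for small $r$, equals $S^2$ for small $S$, and is positive elsewhere. Since $\Delta r^2=8$ and $\Delta S^2=8-6(1-r)/r$, on the cube $\cK\doteq[-4,4]^{1+n}$ we have
\begin{align}\label{D}
|\nabla D|^2=4D+O(D^{3/2}),\qquad\Delta D=8+O(D^{1/2}).
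\end{align}
For a parameter $\ell\in(0,\frac12]$ let
\[
d\doteq(D+\ell^2)^{1/2}.
\]
Then $\ell\leqslant d\leqslant1$ and $d^{-2}\leqslant D^{-1}\in L^1(\cK)$.

Choose $\zeta_0\in\mathcal C_0^\infty((-4,4)^{1+n})$ with $0\leqslant\zeta_0\leqslant1$ and $\zeta_0=1$ on $[-3,3]^{1+n}$. Put $\zeta\doteq\zeta_0^N$, where the integer $N\geqslant14$ is so large that $\min\{p,q\}(1-1/N)\geqslant1$. The first and second derivatives of $\zeta$ are $O(\zeta^{6/7})$, and $|\partial_t\zeta|^p+|\partial_t\zeta|^q\lesssim\zeta$.

The first family of functions has a d'Alembertian which is bounded from below and large near the focal sets.

\begin{lem}\label{LZ}
For $1/\max\{p,q\}\leqslant\beta<2$ let $Z_\beta\doteq\zeta\,(d^{-\beta}+d^{-3\beta/4})$. There are constants $C_*,C>0$, independent of $\beta$ and $\ell$, such that
\begin{gather}
\Box Z_\beta\geqslant\beta(2-\beta)\,\zeta d^{-\beta-2}-C_*,\label{Z1}\\
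|\partial_t^kZ_\beta|^s\leqslant C\zeta d^{-s\beta}\qquad\mbox{for }k\in\{0,1\},\ s\in\{p,q\}.\label{Z2}
\end{gather}
\end{lem}

\begin{proof}
Estimate \eqref{Z2} follows from the choice of $\zeta$, because $d$ does not depend on $t$. By \eqref{D} and $D\leqslant d^2$, uniformly for $0<\beta<2$,
\[
-\Delta d^{-\beta}=\tfrac\beta2\,d^{-\beta-2}\Delta D-\tfrac{\beta(\beta+2)}4\,d^{-\beta-4}|\nabla D|^2\geqslant\beta(2-\beta)d^{-\beta-2}-Cd^{-\beta-1}
\]
on $\cK$, and $|\nabla d^{-\beta}|\lesssim d^{-\beta-1}$. Hence
\[
\Box(\zeta d^{-\beta})\geqslant\beta(2-\beta)\zeta d^{-\beta-2}-C\zeta^{6/7}d^{-\beta-1}.
\]
We apply this with $\beta$ and with $\frac34\beta$. Set $Y=\zeta d^{-3\beta/4-2}$. Since $\beta+1\leqslant\frac67(\frac34\beta+2)$ for $\beta\leqslant2$, we obtain
\[
\Box Z_\beta\geqslant\beta(2-\beta)\zeta d^{-\beta-2}+\tfrac38\beta\,Y-CY^{6/7}.
\]
The sum of the last two terms is bounded from below, which gives \eqref{Z1}.
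\end{proof}

The second family consists of waves of frequency $\ell^{-1}$ that travel from $\{S=0\}$ to $\{r=0\}$.

\begin{lem}\label{Lphi}
Let $k\in\{0,1\}$. There are smooth functions $\phi=\phi_\ell$, supported in $[-3,3]^{1+n}$, and constants $C,c_0>0$ independent of $\ell$, such that:
\begin{itemize}
\item[\rm(i)] $|\partial_t^k\phi|\leqslant Cd^{-3/2}$ and $|\Box\phi|\leqslant C\ell d^{-9/2}$;
\item[\rm(ii)] $\int\psi\,\partial_t^k\phi\to0$ as $\ell\to0$, for every $\psi\in\mathcal C(\cK)$;
\item[\rm(iii)] for small $\ell$, the set on which $d\geqslant c_0$ and $|\partial_t^k\phi|\geqslant c_0$ has measure at least $c_0$.
\end{itemize}
\end{lem}

\begin{proof}
Define $s$ and $\theta$ by $s=1-r=S\cos\theta$ and $\rho=S\sin\theta$. We work in the region
\[
\Omega\doteq\big\{x:\ 0<s<1,\ \tfrac\pi6<\theta<\tfrac\pi3,\ |y|<1\big\},
\]
with amplitudes that are functions of $(s,\theta,y)$. Put $\omega\doteq s(1-s)$. In $\Omega$ we have $\omega\asymp D^{1/2}$, $|\nabla S|=1$ and
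\[
\Delta S=\frac3S-\frac{3\cos\theta}r=3\cos\theta\;\partial_s\log\omega .
\]
Therefore, for any amplitude $A$ and any smooth function $g$ of one variable,
\begin{align}\label{wkb}
\Box\big(A\,g(t-S)\big)=(\mathcal TA)\,g'(t-S)-(\Delta A)\,g(t-S),
\end{align}
where
\[
\mathcal TA\doteq2\nabla S\cdot\nabla A+A\Delta S=2\cos\theta\;\omega^{-3/2}\partial_s(\omega^{3/2}A).
\]
Fix a nonzero smooth function $\chi_0(\theta,y)$ with compact support in $\{\frac\pi6<\theta<\frac\pi3,\ |y|<1\}$, and define
\[
A_0\doteq\omega^{-3/2}\chi_0,\qquad A_1\doteq\frac{\omega^{-3/2}}{2\cos\theta}\int_{1/2}^s\big(\omega^{3/2}\Delta A_0\big)(s',\theta,y)\,ds' .
\]
Then $\mathcal TA_0=0$ and $\mathcal TA_1=\Delta A_0$.

To estimate these amplitudes, say that $A$ has order $\mu$ if it vanishes for $(\theta,y)\notin\operatorname{supp}\chi_0$ and $|\partial_s^i\partial_{\theta,y}^\alpha A|\leqslant C_{i,\alpha}\,\omega^{-\mu-i}$ for all $i,\alpha$. On amplitudes,
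\[
\Delta=\partial_r^2+\tfrac3r\partial_r+\partial_\rho^2+\tfrac2\rho\partial_\rho+\Delta_y,\qquad
\partial_r=-\partial_s+\tfrac{\sin\theta\cos\theta}s\,\partial_\theta,\qquad\partial_\rho=\tfrac{\cos^2\theta}s\,\partial_\theta,
\]
with $r=1-s$ and $\rho=s\tan\theta$. Thus $\partial_r$ and $\partial_\rho$ raise the order by one, and $\Delta$ raises it by two. Moreover, $\int_{1/2}^s$ maps order $2$ to order $1$. It follows that $A_0$, $A_1$ and $\Delta A_1$ have orders $\frac32$, $\frac52$ and $\frac92$, respectively.

Take $\chi_1\in\mathcal C_0^\infty((-1,1))$ equal to $1$ on $[-\frac12,\frac12]$, and a smooth $\chi_2$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Set
\[
g(\tau)\doteq\ell^{1+k}\chi_1(\tau)\sin(\tau/\ell),\qquad P\doteq A_0\,g'(t-S)+A_1\,g(t-S),\qquad\phi\doteq\chi_2(\omega/\ell)\,P .
\]
The function $\phi$ has compact support in $\R\times\Omega$, and we extend it by zero. Its support lies in $[-3,3]^{1+n}$, because $S<2$ in $\Omega$. On this support $\omega\geqslant\ell$, so $\omega\asymp d$.

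Since $|g^{(i)}|\lesssim\ell^{1+k-i}$, we get $|\partial_t^k\phi|\lesssim d^{-3/2}+\ell d^{-5/2}\lesssim d^{-3/2}$. By \eqref{wkb},
\[
\Box P=-(\Delta A_1)\,g(t-S)=O(\ell\omega^{-9/2}).
\]
The derivatives of $\chi_2(\omega/\ell)$ are supported where $\omega\asymp\ell$. There its gradient is $O(\ell^{-1})$ and its Laplacian is $O(\ell^{-2})$, while $P=O(\ell^{-3/2})$ and $\nabla P=O(\ell^{-5/2})$. The corresponding terms in $\Box\phi$ are therefore $O(\ell^{-7/2})=O(\ell d^{-9/2})$. This proves (i).

On each compact subset of $\R\times\Omega$, as $\ell\to0$,
\[
\partial_t^k\phi=A_0\,\chi_1(t-S)\cos\Big(\frac{t-S}\ell+\frac{k\pi}2\Big)+O(\ell).
\]
Together with the integrable bound $|\partial_t^k\phi|\lesssim D^{-3/4}$, the Riemann-Lebesgue lemma in $t$ gives (ii). For (iii), let $x$ range in a fixed closed ball in $\Omega$ on which $A_0\neq0$. For each such $x$ and small $\ell$, the cosine has modulus at least $\frac12$ on at least half of the interval $|t-S|\leqslant\frac12$.
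\end{proof}

\section{Iteration argument}\label{S3}

In this section we prove Theorem \ref{ThmH}. To treat both components at once, we denote a strict supersolution by $(f_1,f_2)$ and put
\[
(p_1,\kappa_1)\doteq(p,\kappa),\qquad(p_2,\kappa_2)\doteq(q,0),\qquad\pi_j\doteq\max\{2,p_j\}.
\]
For $\{i,j\}=\{1,2\}$ let
\[
w_j\doteq\partial_t^{\kappa_j}f_j,\qquad M_j\doteq\Box f_i,\qquad\cR_j\doteq M_j-|w_j|^{p_j}.
\]
The \emph{defects} $\cR_1,\cR_2$ are continuous and positive in $Q$. Our goal is to make them tend to zero in $L^1(Q)$.

We use two elementary inequalities, valid for all $w,h\in\R$:
\begin{gather}
|w+h|^{p_j}-|w|^{p_j}\lesssim|w|^{p_j-1}|h|+|h|^{p_j},\label{up}\\
E_j(w,h)\doteq|w+h|^{p_j}-|w|^{p_j}-p_j|w|^{p_j-2}wh\gtrsim h^2(|w|+|h|)^{p_j-2}.\label{low}
\end{gather}

\subsection{Perturbation in a small cube}

\begin{lem}\label{Lloc}
There is $c_1=c_1(n,p,q)>0$ with the following property. Let $(f_1,f_2)$ be a strict supersolution in $Q$, let $j\in\{1,2\}$, $X_0\in Q$, $\vartheta>0$, and let $\cF\subset\mathcal C(\overline Q)$ be finite. For every sufficiently small $L>0$ there are smooth functions $z_1,z_2$, supported in the cube $K\doteq X_0+L\cK\subset Q$, such that $(f_1+z_1,f_2+z_2)$ is a strict supersolution and $h_k\doteq\partial_t^{\kappa_k}z_k$ satisfy
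\begin{gather}
\Big|\int_K\psi h_k\Big|\leqslant\vartheta|K|\qquad\mbox{for }\psi\in\cF,\ k=1,2,\label{weak}\\
\int_KE_j(w_j,h_j)\geqslant c_1\int_K\cR_j^{\pi_j}M_j^{1-\pi_j}.\label{gain}
\end{gather}
\end{lem}

\begin{proof}
Let $i$ be the index different from $j$. Put $r_k\doteq\cR_k(X_0)$ and $M\doteq M_j(X_0)$, so that $M\geqslant r_j$. For small $L\leqslant1$, continuity gives
\[
\cR_1\geqslant\tfrac12r_1,\qquad\cR_2\geqslant\tfrac12r_2,\qquad|w_j|^{p_j}\leqslant M,\qquad\cR_j^{\pi_j}M_j^{1-\pi_j}\leqslant2r_j^{\pi_j}M^{1-\pi_j}\qquad\mbox{on }K .
\]
We denote by $C'$ constants which may depend on $(f_1,f_2)$ and $X_0$, but not on $L$, $\ell$ or the parameter $\mu$ below. The parameter $\ell$ is always chosen last.

\emph{Step 1: the exponents.} We choose $\beta_1,\beta_2$ in the range of Lemma \ref{LZ} so that
\begin{align}\label{beta}
p_j\beta_j\leqslant\beta_i+2,\qquad p_i\beta_i\leqslant\beta_j+2 .
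\end{align}

Suppose that $p_j\leqslant2$. Then $p_i(p_j-1)<2$: this is \eqref{H} if $p_i\geqslant p_j$, and it is obvious otherwise. Hence $\frac32p_j\leqslant p_j+1<2+2/p_i$. We take $\beta_i=2/p_i$ and fix $\beta_j\in(\frac32,2)$ so close to $\frac32$ that \eqref{beta} holds.

Suppose that $p_j>2$. Then \eqref{H} forces $p_i<p_j$ and $2p_i<2+4/p_j$. We take
\[
\beta_i=2-\mu,\qquad\beta_j=\frac{4-\mu}{p_j},\qquad0<\mu\leqslant\mu_0,
\]
where $\mu_0=\mu_0(p,q)\leqslant1$ is so small that \eqref{beta} holds. The value of $\mu$ is fixed in Step 5.

In both cases $\beta_j(2-\beta_j)\gtrsim1$.

\emph{Step 2: the perturbation.} Let $\eta\doteq1/(4C_*)$, and let $\phi$ be given by Lemma \ref{Lphi} with $k=\kappa_j$. Define
\[
z_j\doteq L^{\kappa_j}\delta\,\phi+L^2\eta\,r_iZ_{\beta_j},\qquad z_i\doteq L^2\eta\,r_jZ_{\beta_i}.
\]
Here and below the functions of Section \ref{S2}, and their derivatives, are evaluated at $(X-X_0)/L$. The number $\delta\geqslant0$ will not depend on $L$ or $\ell$, and $\delta=0$ if $p_j>2$. We have
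\[
h_j=\delta\,\partial_t^{\kappa_j}\phi+\tilde h_j,\qquad\tilde h_j\doteq L^{2-\kappa_j}\eta\,r_i\,\partial_t^{\kappa_j}Z_{\beta_j},\qquad h_i=L^{2-\kappa_i}\eta\,r_j\,\partial_t^{\kappa_i}Z_{\beta_i}.
\]
In particular $|\tilde h_j|+|h_i|\leqslant C'Ld^{-2}$, and so $\int_K(|\tilde h_j|+|h_i|)\leqslant C'L|K|$. With Lemma \ref{Lphi} (ii), this gives \eqref{weak} if first $L$ and then $\ell$ is small. By \eqref{Z2} and \eqref{beta},
\begin{align}\label{small}
|h_i|+|h_i|^{p_i}\leqslant C'L\big(1+\zeta d^{-\beta_j-2}\big),\qquad|\tilde h_j|+|\tilde h_j|^{p_j}\leqslant C'L\big(1+\zeta d^{-\beta_i-2}\big).
\end{align}

Set $H_k\doteq|w_k+h_k|^{p_k}-|w_k|^{p_k}$. The new defects are $\cR_i+\Box z_j-H_i$ and $\cR_j+\Box z_i-H_j$, and we have to show that they are positive on $K$. By \eqref{Z1},
\begin{align}
\cR_i+\Box z_j&\geqslant r_i\big(\tfrac14+\eta\beta_j(2-\beta_j)\zeta d^{-\beta_j-2}\big)-L^{\kappa_j-2}\delta\,|\Box\phi|,\label{roomi}\\
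\cR_j+\Box z_i&\geqslant r_j\big(\tfrac14+\eta\beta_i(2-\beta_i)\zeta d^{-\beta_i-2}\big).\label{roomj}
\end{align}

\emph{Step 3: the defect with index $i$.} By \eqref{up} and \eqref{small}, $H_i\leqslant C'L(1+\zeta d^{-\beta_j-2})$. For small $L$ this is at most one third of the first term on the right of \eqref{roomi}. If $\delta\neq0$, then $\frac32<\beta_j<2$. Since $\ell\leqslant d$, and $\zeta=1$ on the support of $\phi$, Lemma \ref{Lphi} (i) yields
\[
|\Box\phi|\leqslant C\ell^{\,\beta_j-3/2}\,\zeta d^{-\beta_j-2}.
\]
For small $\ell$, the last term of \eqref{roomi} is thus also at most one third of the first. So the new defect with index $i$ is positive.

\emph{Step 4: the case $p_j\leqslant2$.} Let $\delta\doteq\eta_1r_jM^{1/p_j-1}$ with $0<\eta_1\leqslant1$. Since $r_j\leqslant M$, we have
\[
|w_j|^{p_j-1}\delta\leqslant\eta_1r_j,\qquad\delta^{p_j}\leqslant\eta_1r_j,\qquad\delta\leqslant M^{1/p_j}.
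\]
Furthermore, $|\partial_t^{\kappa_j}\phi|^{p_j}\lesssim\zeta d^{-\beta_i-2}$ by Lemma \ref{Lphi} (i) and \eqref{beta}. Hence \eqref{up} and \eqref{small} give
\[
H_j\leqslant(C\eta_1r_j+C'L)\big(1+\zeta d^{-\beta_i-2}\big).
\]
We fix $\eta_1=\eta_1(n,p,q)$ small. Then, for small $L$, the right-hand side is less than that of \eqref{roomj}, so the new defect with index $j$ is positive.

On the set of Lemma \ref{Lphi} (iii) we have $|\partial_t^{\kappa_j}\phi|\asymp1$ and $|\tilde h_j|\leqslant C'L$. Thus $|h_j|\asymp\delta$ there, if $L$ is small. By \eqref{low},
\[
\int_KE_j(w_j,h_j)\gtrsim|K|\,\delta^2M^{1-2/p_j}=\eta_1^2\,|K|\,r_j^2M^{-1},
\]
which implies \eqref{gain}.

\emph{Step 5: the case $p_j>2$.} Now $h_j=\Lambda\,\partial_t^{\kappa_j}Z_{\beta_j}$ with $\Lambda\doteq L^{2-\kappa_j}\eta r_i$. Given $\eta_2>0$, we define $\mu$ by
\[
\Lambda^{p_j}=\eta_2\,\mu\,r_j^{p_j}M^{1-p_j}.
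\]
Then $\mu\leqslant\mu_0$ for small $L$. By \eqref{up}, Young's inequality, \eqref{Z2} and $p_j\beta_j=\beta_i+2$,
\[
H_j\leqslant\tfrac18r_j+C(M/r_j)^{p_j-1}|h_j|^{p_j}\leqslant r_j\big(\tfrac18+C\eta_2\,\mu\,\zeta d^{-\beta_i-2}\big).
\]
Since $\beta_i(2-\beta_i)\geqslant\mu$, this is less than the right-hand side of \eqref{roomj} once $\eta_2=\eta_2(n,p,q)$ is fixed small enough.

There is a point on the line $x=0$ at which $\partial_t^{\kappa_j}\zeta\neq0$. In a fixed neighbourhood of it, $|\partial_t^{\kappa_j}Z_{\beta_j}|\gtrsim(r^2+\ell^2)^{-\beta_j/2}$. So \eqref{low} gives, with a fixed $c\in(0,1)$,
\[
\int_KE_j(w_j,h_j)\gtrsim\int_K|h_j|^{p_j}\gtrsim|K|\,\Lambda^{p_j}\int_0^c(r^2+\ell^2)^{-2+\mu/2}\,r^3\,dr .
\]
As $\ell\to0$, the last integral tends to $c^\mu/\mu\geqslant c/\mu$. For small $\ell$ we conclude that $\int_KE_j(w_j,h_j)\gtrsim|K|\,r_j^{p_j}M^{1-p_j}$, which implies \eqref{gain}.
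\end{proof}

\subsection{Proof of Theorem \ref{ThmH}}

Fix a strict supersolution, an index $j$, a finite set $\cF$ and $\vartheta>0$. The cubes of Lemma \ref{Lloc}, with $\vartheta/|Q|$ in place of $\vartheta$, form a Vitali cover of $Q$. Hence finitely many disjoint ones carry at least half of $\int_Q\cR_j^{\pi_j}M_j^{1-\pi_j}$. Adding the corresponding perturbations and using H\"older's inequality, we obtain a perturbation in $\mathcal C_0^\infty(Q)$ that yields a new strict supersolution and satisfies
\begin{align}\label{step}
\Big|\int_Q\psi h_k\Big|\leqslant\vartheta\quad(\psi\in\cF,\ k=1,2),\qquad
\int_QE_j(w_j,h_j)\geqslant\frac{c_1}2\Big(\int_Q\cR_j\Big)^{\pi_j}\Big(\int_QM_j\Big)^{1-\pi_j}.
\end{align}
The integrals $\int_QM_1$ and $\int_QM_2$ do not change, because $\int\Box z=0$ for $z\in\mathcal C_0^\infty(Q)$.

Starting from $(f_1^0,f_2^0)=(\bar u,\bar v)$, we construct strict supersolutions $(f_1^\nu,f_2^\nu)$ by induction. To pass from $\nu$ to $\nu+1$ we apply \eqref{step} with $j\equiv\nu\pmod 2$, with $2^{-\nu-1}\vartheta$ in place of $\vartheta$, and with $\cF$ enlarged by the functions $|w_k^l|^{p_k-2}w_k^l$ for $l\leqslant\nu$ and $k=1,2$.

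The numbers $I_k^\nu\doteq\int_Q|w_k^\nu|^{p_k}$ are bounded by $\int_QM_k$. For $\nu>l$, the first part of \eqref{step} gives
\begin{align}\label{cauchy}
0\leqslant\int_QE_k(w_k^l,w_k^\nu-w_k^l)\leqslant I_k^\nu-I_k^l+p_k2^{-l}\vartheta .
\end{align}
This shows that $\liminf I_k^\nu\geqslant\limsup I_k^\nu$. So $I_k^\nu$ converges, and the integral in \eqref{cauchy} tends to zero as $l,\nu\to\infty$. There are two consequences.

First, $w_k^\nu$ is a Cauchy sequence in $L^{p_k}(Q)$. For $p_k\geqslant2$ this is immediate from \eqref{low}. For $p_k<2$ we combine \eqref{low} with H\"older's inequality in the form
\[
\int|h|^{p_k}\leqslant\Big(\int h^2(|w|+|h|)^{p_k-2}\Big)^{p_k/2}\Big(\int(|w|+|h|)^{p_k}\Big)^{1-p_k/2}.
\]
Thus $z_k^\nu\doteq f_k^\nu-f_k^0\in\mathcal C_0^\infty(Q)$ and $\partial_t^{\kappa_k}z_k^\nu$ converge in $L^{p_k}(\R^{1+n})$ to some $z_k$ and to $\partial_t^{\kappa_k}z_k$. If $\kappa_k=1$, the convergence of $z_k^\nu$ follows by integration in $t$, as $Q$ is bounded.

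Second, the last inequality in \eqref{step} shows that $\int_Q\cR_j^\nu\to0$ along $\nu\equiv j\pmod2$. Since $\int_Q\cR_j^\nu=\int_QM_j-I_j^\nu$ converges, the whole sequence $\cR_j^\nu$ tends to zero in $L^1(Q)$.

We may therefore pass to the limit in the identities
\[
\Box z_i^\nu=\mathbf 1_Q\big(|w_j^\nu|^{p_j}+\cR_j^\nu-\Box f_i^0\big),\qquad\{i,j\}=\{1,2\},
\]
and we obtain \eqref{hp}. Summing the first part of \eqref{step} over all steps gives the last assertion of the theorem. \qed

\section{Construction of supersolutions}\label{S4}

\begin{prop}\label{Psuper}
Let $n\geqslant3$, $p,q>1$, and let $\gamma\geqslant0$ satisfy $\gamma>\Gamma_\kappa$. For any data in $\mathcal C_0^\infty(B_R)$ there is $c>0$ with the following property. For every $\varepsilon>0$ there are $\bar u,\bar v\in\mathcal C^2([0,\infty)\times\R^n)$ which take the Cauchy data in \eqref{sys}, vanish for $|x|\geqslant t+R$, and satisfy
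\[
\Box\bar u>|\bar v|^q,\qquad\Box\bar v>|\partial_t^\kappa\bar u|^p\qquad\mbox{whenever }|x|<t+R\mbox{ and }\varepsilon(1+t)^\gamma\leqslant c .
\]
\end{prop}

We begin with homogeneous functions on the cone $\{|x|<\tau\}$, extended by zero to $\{\tau>0\}$. Put $\xi\doteq1-|x|^2/\tau^2$.

\begin{lem}\label{Lhom}
Let $n\geqslant3$, $h<m+1$, $0<\nu<1$ and $\nu\neq m-h$. There is a function $U$, supported in the closed cone, whose distributional d'Alembertian on $\{\tau>0\}$ is a locally integrable function, and such that inside the cone
\[
\Box U\gtrsim\tau^{-h-2}\xi^{\nu-1},\qquad|U|\lesssim\tau^{-h}\xi^{\min\{\nu,m-h\}}.
\]
If $h<m$, then $\partial_\tau U$ is a locally integrable function too, and $|\partial_\tau U|\lesssim\tau^{-h-1}\xi^{\min\{\nu,m-h\}-1}$.
\end{lem}

\begin{proof}
For $\operatorname{Re}\lambda>2$ a direct computation gives
\begin{align}\label{hom}
\Box(\tau^{-h}\xi_+^\lambda)=\tau^{-h-2}\Big((h+2\lambda)(h+2\lambda+1)\,\xi_+^\lambda+4(m-h-\lambda)\,\lambda\xi_+^{\lambda-1}\Big).
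\end{align}
The distributions $\xi_+^\lambda$ and $\lambda\xi_+^{\lambda-1}=\frac d{d\xi}\xi_+^\lambda$ are analytic for $\operatorname{Re}\lambda>-1$, so \eqref{hom} persists in this range. For $\lambda=m-h>-1$ the last term vanishes. Define
\[
U\doteq\tau^{-h}\big(\pm\xi_+^\nu+\Lambda\xi_+^{m-h}\big),
\]
where $\pm$ is the sign of $m-h-\nu$. Then
\[
\tau^{h+2}\,\Box U=4\nu|m-h-\nu|\,\xi_+^{\nu-1}\pm(h+2\nu)(h+2\nu+1)\,\xi_+^\nu+\Lambda(2m-h)(2m-h+1)\,\xi_+^{m-h}.
\]
The last coefficient is positive for $\Lambda>0$, since $h<m+1\leqslant2m$. For small $\xi$ the middle term is dominated by half of the first one. For the remaining $\xi$ it is dominated by the last one, if $\Lambda$ is large. The upper bounds follow from the formula for $U$, which is continuous when $h<m$.
\end{proof}

We also need the classical decay estimate for free waves. If $\Box f=0$, with data in $H^n\times H^{n-1}$ supported in $\overline{B_R}$, then $f=0$ for $\sigma\leqslant0$ and
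\begin{align}\label{free}
|f(t,x)|\lesssim(1+t)^{-m}(1+\sigma)^{-m}\qquad\mbox{for }t\geqslant0,\ \sigma\geqslant0 .
\end{align}
It follows from the conformal compactification (see \cite{Chr}), together with the energy and Sobolev inequalities on $\R\times\mathbb S^n$.

\begin{proof}[Proof of Proposition \ref{Psuper}]
Put $\tilde a\doteq a-\gamma$ and $\tilde b\doteq b-\gamma$. Since $\gamma>\Gamma_\kappa$, by \eqref{ab} we can choose first $\alpha_2$ and then $\alpha_1$ with
\[
\max\{\tilde b-m,0\}<\alpha_2<\frac1{p^\kappa q},\qquad\max\{\tilde a-m,\kappa q\alpha_2\}<\alpha_1<\frac1p .
\]
Let $U$ and $V$ be the functions of Lemma \ref{Lhom} for $(h,\nu)=(\tilde a-\kappa,1-q\alpha_2)$ and $(h,\nu)=(\tilde b,1-p\alpha_1)$, respectively. A small change of $\alpha_1,\alpha_2$ ensures $\nu\neq m-h$ in both cases. Note that $\tilde a-\kappa<m$ if $\kappa=1$. Define $G_1\doteq\tau^{-\tilde a}\xi^{-\alpha_1}$ and $G_2\doteq\tau^{-\tilde b}\xi^{-\alpha_2}$ in the cone, and set them equal to zero outside. By Lemma \ref{Lhom} and \eqref{ab},
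\begin{align}\label{UV}
|\partial_\tau^\kappa U|\lesssim G_1,\qquad|V|\lesssim G_2,\qquad\Box U\gtrsim\tau^{-(q-1)\gamma}G_2^q,\qquad\Box V\gtrsim\tau^{-(p-1)\gamma}G_1^p .
\end{align}

Next we regularize in time. Fix an integer $J\geqslant n+4$ with
\begin{align}\label{J}
\min\{p,q\}(J-n-2)\geqslant J+1 .
\end{align}
Let $\chi$ be the probability density on $[0,\frac R2]$ proportional to $s^J(\frac R2-s)^J$, and write
\[
F^\sharp(t,x)\doteq\int F(t+R-s,x)\,\chi(s)\,ds .
\]
Near the boundary of the cone, $U$ and $V$ are sums of terms $(\tau-|x|)_+^\lambda$, with $\lambda>-1$, multiplied by smooth functions. Elsewhere they are smooth. Taking $\tau-|x|$ as the variable of integration near the boundary, we see that $U^\sharp,V^\sharp\in\mathcal C^{J-1}$. Both functions vanish for $\sigma\leqslant0$.

For $\tau=t+R-s$ and $0<s<\min\{\sigma,\frac R2\}$ we have $\tau\asymp1+t$ and $0<\xi\lesssim(1+\sigma)/(1+t)$. As $\tilde a-\alpha_1\leqslant m$, $\tilde b-\alpha_2\leqslant m$ and $0<\alpha_k\leqslant m$, this gives $G_k(\tau,x)\gtrsim(1+t)^{-m}(1+\sigma)^{-m}$. Hence, with $(p_1,p_2)=(p,q)$,
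\begin{align}\label{Glow}
(G_k^{p_k})^\sharp\gtrsim\big((1+t)(1+\sigma)\big)^{-mp_k}\min\{1,\sigma\}^{J+1}\qquad\mbox{for }\sigma>0 .
\end{align}

Let $u^*,v^*$ be the free waves for which $U^\sharp+u^*$ and $V^\sharp+v^*$ have the Cauchy data $(u_0,u_1)$ and $(v_0,v_1)$. Their data lie in $H^{J-1}\times H^{J-2}$ and are supported in $\overline{B_R}$. So \eqref{free} applies to all their derivatives of order at most $J-n-1$. Taylor's formula at $\sigma=0$ then gives
\[
|\partial_t^\kappa u^*|+|v^*|\lesssim\big((1+t)(1+\sigma)\big)^{-m}\min\{1,\sigma\}^{J-n-2}.
\]
By \eqref{J} and \eqref{Glow}, we deduce $|\partial_t^\kappa u^*|^p\lesssim(G_1^p)^\sharp$ and $|v^*|^q\lesssim(G_2^q)^\sharp$.

Finally, put $\bar u\doteq\varepsilon(U^\sharp+u^*)$ and $\bar v\doteq\varepsilon(V^\sharp+v^*)$. By \eqref{UV} and Jensen's inequality,
\begin{align*}
\Box\bar u&\gtrsim\varepsilon(1+t)^{-(q-1)\gamma}(G_2^q)^\sharp,&|\bar v|^q&\lesssim\varepsilon^q(G_2^q)^\sharp,\\
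\Box\bar v&\gtrsim\varepsilon(1+t)^{-(p-1)\gamma}(G_1^p)^\sharp,&|\partial_t^\kappa\bar u|^p&\lesssim\varepsilon^p(G_1^p)^\sharp .
\end{align*}
The functions $(G_1^p)^\sharp$ and $(G_2^q)^\sharp$ are finite and positive for $\sigma>0$. The strict inequalities therefore hold when $\varepsilon(1+t)^\gamma$ is small.
\end{proof}

\section{Conclusion of the proof of Theorem \ref{ThmE}}\label{S5}

As $\Gamma_\kappa<0$, we may take $\gamma=0$ in Proposition \ref{Psuper}. For $\varepsilon\leqslant\varepsilon_0\doteq c$, the pair $(\bar u,\bar v)$ is then a strict supersolution in each of the disjoint sets
\[
Q_k\doteq\{k<t<k+1,\ |x|<t+R\},\qquad k=0,1,2,\dots
\]
Let $z_{1,k},z_{2,k}$ be given by Theorem \ref{ThmH} in $Q_k$, and define
\[
u\doteq\bar u+\sum_kz_{1,k},\qquad v\doteq\bar v+\sum_kz_{2,k}.
\]
The sums are locally finite, and $(u,v)$ has the support and integrability required in Definition \ref{def}. The sets $Q_k$ cover $\{t\geqslant0,\ |x|\leqslant t+R\}$ up to a null set. Since \eqref{hp} holds on all of $\R^{1+n}$, it may be tested with functions that do not vanish at $t=0$. For $\psi\in\mathcal C_0^\infty([0,\infty)\times\R^n)$ we get
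\[
\iint u\,\Box\psi=\iint\bar u\,\Box\psi+\iint\big(|v|^q-\Box\bar u\big)\psi .
\]
Integrating by parts in the first term on the right gives \eqref{wu}. The proof of \eqref{wv} is the same.

To obtain infinitely many solutions, fix $0\not\equiv\psi_0\in\mathcal C_0^\infty(Q_0)$. For small $|s|$ the pair $(\bar u,\bar v+s\psi_0)$ is a strict supersolution with the same data. By the last assertion of Theorem \ref{ThmH}, it yields solutions for which $\iint v\psi_0$ is arbitrarily close to $\iint(\bar v+s\psi_0)\psi_0$. So the values of $\iint v\psi_0$ are dense in an interval. \qed

\section{Subcritical and critical cases}\label{S6}

We now prove Theorem \ref{ThmN}. Let $(u,v)$ be a weak solution on $[0,T_*)$, and put
\[
w\doteq\partial_t^\kappa u,\qquad A(T)\doteq\int_0^T\!\!\int_{\R^n}|w|^p\,dx\,dt,\qquad B(T)\doteq\int_0^T\!\!\int_{\R^n}|v|^q\,dx\,dt .
\]
By the support condition, test functions need not have compact support in $x$. Statements at a fixed time hold for almost every $t<T_*$. Constants may depend on the data and, except in Section \ref{S64}, are independent of $\varepsilon$.

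\subsection{Upper bounds for the integrals of the nonlinearities}

Let $1\leqslant T<T_*/2$. Take a smooth function $0\leqslant\chi\leqslant1$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, with $|\chi'|+|\chi''|\lesssim\chi^{1/\min\{p,q\}}$. Define $\mathcal A,\mathcal B\geqslant0$ by
\[
T^{n+1}\mathcal A^p=\iint|w|^p\chi(t/T),\qquad T^{n+1}\mathcal B^q=\iint|v|^q\chi(t/T).
\]
We insert $\psi=\chi(t/T)$ in \eqref{wu} and \eqref{wv}, and integrate by parts once in \eqref{wu} if $\kappa=1$. As $u_1,v_1\geqslant0$, H\"older's inequality gives
\begin{align}\label{AB}
\mathcal B^q\lesssim T^{\kappa-2}\mathcal A,\qquad\mathcal A^p\lesssim T^{-2}\mathcal B .
\end{align}
Hence $\mathcal A\lesssim T^{-a}$, and therefore
\begin{align}\label{Aup}
A(T)\lesssim T^{n+1-pa}.
\end{align}

\subsection{Lower bounds for weighted averages}

Let $\Phi(x)\doteq\int_{\mathbb S^{n-1}}e^{x\cdot\omega}\,dS_\omega$. Then $\Delta\Phi=\Phi$ and $\Phi\asymp(1+|x|)^{-m}e^{|x|}$, see \cite{YZ}. For $\lambda\geqslant1$ put $\Psi_\lambda\doteq e^{-(t+R)/\lambda}\Phi(x/\lambda)$. In the region $\sigma\geqslant0$,
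\begin{align}\label{Psi}
\Psi_\lambda\gtrsim1\quad\mbox{for }t\leqslant\lambda,\qquad\Psi_\lambda\lesssim(\lambda/t)^me^{-\sigma/(2\lambda)}\quad\mbox{for }t\geqslant1 .
\end{align}
By \eqref{wu}, the function $Y(t)=\int u\,\Phi(x/\lambda)\,dx$ solves $Y''-\lambda^{-2}Y=\int|v|^q\Phi(x/\lambda)\,dx$. Thus
\[
Y(t)=Y(0)\cosh\frac t\lambda+Y'(0)\,\lambda\sinh\frac t\lambda+\int_0^t\lambda\sinh\frac{t-s}\lambda\int_{\R^n}|v(s,x)|^q\,\Phi(x/\lambda)\,dx\,ds,
\]
where $Y(0),Y'(0)\geqslant0$ are given by the data. The same formula holds for $v$, with source $|w|^p$. We differentiate the formula for $Y$ if $\kappa=1$, and multiply by $e^{-(t+R)/\lambda}$. This gives
\begin{align}
\int w\Psi_1\,dx&\gtrsim\varepsilon,&\int v\Psi_1\,dx&\gtrsim\varepsilon&&\mbox{for }t\geqslant1,\label{l1}\\
\int w\Psi_\lambda\,dx&\gtrsim\lambda^{1-\kappa}B(\lambda),&\int v\Psi_\lambda\,dx&\gtrsim\lambda A(\lambda)&&\mbox{for }t\geqslant2\lambda .\label{l2}
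\end{align}
If $\kappa=1$, we also get $\int w\Psi_\lambda\,dx\geqslant\frac12\int_{t/2}^t\int|v|^q\Psi_\lambda\,dx\,ds$. By \eqref{Psi}, $\int_{B_{t+R}}\Psi_\lambda\,dx\lesssim t^m\lambda^{m+1}$ for $t\geqslant1$. So, for $\kappa=1$ and $\mathcal N>0$, H\"older's inequality shows that
\begin{align}\label{l3}
\int v\Psi_\lambda\,dx\geqslant\mathcal N\ \mbox{ for }t\geqslant2\lambda\quad\Longrightarrow\quad\int w\Psi_\lambda\,dx\gtrsim\mathcal N^q\lambda^{-(m+1)(q-1)}t^{1-m(q-1)}\ \mbox{ for }t\geqslant4\lambda .
\end{align}

If $\kappa=0$, we may interchange $(u,p)$ and $(v,q)$. It is therefore enough to consider the following two cases, in which we also define an exponent $\mu$:
\[
\mbox{(I)}\quad\Gamma_\kappa=a-m-\tfrac1p,\quad\mu\doteq0;\qquad\quad\mbox{(II)}\quad\kappa=1,\quad\Gamma_1=b-m-\tfrac1{pq},\quad\mu\doteq1-m(q-1).
\]
By \eqref{Psi} and H\"older's inequality, $\int|w|^p\,dx\gtrsim t^{2m-mp}(\int w\Psi_1\,dx)^p$. We use \eqref{l1}, together with \eqref{l3} in case (II), and integrate over $[T/2,T]$. For $8\leqslant T<T_*$ we find, using \eqref{ab},
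\begin{align}\label{Alow}
A(T)\gtrsim\varepsilon^{P}\,T^{n-mp+p\mu}=\big(\varepsilon T^{\Gamma_\kappa}\big)^{P}\,T^{n+1-pa},\qquad P\doteq\begin{cases}p&\mbox{in case (I)},\\pq&\mbox{in case (II)}.\end{cases}
\end{align}

\subsection{Case $\Gamma_\kappa>0$}

Comparing \eqref{Alow} with \eqref{Aup}, we get $\varepsilon T^{\Gamma_\kappa}\lesssim1$ for $8\leqslant T<T_*/2$. This proves nonexistence and the upper bound for $T(\varepsilon)$.

Let $n\geqslant7$ and $\gamma>\Gamma_\kappa$. Condition \eqref{H} holds by Remark \ref{remH}. For small $\varepsilon$, define $T$ by $\varepsilon(1+T)^\gamma=c$, with $c$ from Proposition \ref{Psuper}. Theorem \ref{ThmH}, applied in $\{0<t<T,\ |x|<t+R\}$, gives a weak solution on $[0,T)$ as in Section \ref{S5}. Thus $T(\varepsilon)\gtrsim\varepsilon^{-1/\gamma}$ for every $\gamma>\Gamma_\kappa$, and \eqref{life} follows.

\subsection{Case $\Gamma_\kappa=0$}\label{S64}

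Suppose that $T_*=\infty$. We claim that
\begin{align}\label{claim}
\int w\Psi_\lambda\,dx\gtrsim t^\mu\lambda^{m+1/p'}\qquad\mbox{for }\lambda\geqslant16,\ t\geqslant4\lambda .
\end{align}
By \eqref{Alow}, $A(\lambda)\gtrsim\lambda^{n+1-pa}$ for $\lambda\geqslant8$.

In case (I), the second inequality in \eqref{AB} with $T=\lambda/2$ then gives $B(\lambda)\gtrsim\lambda^{n+1-qb}$. By \eqref{l2} and \eqref{ab}, $\int w\Psi_\lambda\,dx\gtrsim\lambda^{n-a}$. This is \eqref{claim}, since $a=m+\frac1p$.

In case (II), \eqref{l2} gives $\int v\Psi_\lambda\,dx\gtrsim\lambda^{n-b}$. As $b=m+\frac1{pq}$, we have $q(n-b)-(m+1)(q-1)=m+\frac1{p'}$, and \eqref{claim} follows from \eqref{l3}.

For large $t$, let $\Psi\doteq\sum\lambda^{-m-1/p'}\Psi_\lambda$, where $\lambda$ runs over the powers of $2$ in $[16,t/4]$. By \eqref{claim} and \eqref{Psi},
\[
\int w\Psi\,dx\gtrsim t^\mu\log t,\qquad\Psi\lesssim t^{-m}(1+\sigma)^{-1/p'},\qquad\int_{B_{t+R}}\Psi^{p'}\,dx\lesssim t^{2m-mp'}\log t .
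\]
H\"older's inequality yields $\int|w|^p\,dx\gtrsim t^{2m-mp+p\mu}\log t$. Hence $A(T)\gtrsim T^{n+1-pa}\log T$ for large $T$, which contradicts \eqref{Aup}. The proof of Theorem \ref{ThmN} is complete. \qed

\section{Final remarks}\label{S7}

\subsection{Comparison with earlier results}

Let $n\geqslant7$ and assume \eqref{H}. By Theorems \ref{ThmE} and \ref{ThmN}, system \eqref{sys} has global weak solutions for all smooth compactly supported data and all sufficiently small $\varepsilon$ if and only if $\Gamma_\kappa<0$. For $\kappa=0$ this confirms the curve of \cite{DGM} along its whole length, including the parts where one exponent approaches $1$.

For $\kappa=1$, the identities \eqref{ab} give
\[
\Theta_3-\Theta_2=\frac{p-1}{pq},\qquad q\Theta_3-\Theta_1=\frac{n-1}2\big(p_{\mathrm{Gla}}(n)-q\big).
\]
By the first identity, the arc $\Theta_2=0$ of \cite{ISW,PT} lies in the interior of the nonexistence region. By the second, the arcs $\Theta_1=0$ and $\Theta_3=0$ meet at $q=p_{\mathrm{Gla}}(n)$. Thus the curve $\Theta_1=0$ of \cite{HY,ISW,PT} is critical precisely for $q\geqslant p_{\mathrm{Gla}}(n)$. Where $\Theta_1>0$ and $\Theta_1\geqslant\Theta_3$, the exponent in \eqref{life} agrees with the one in the upper bounds of \cite{ISW,PT}.

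\subsection{What remains open}

The restriction $n\geqslant7$ comes from Lemma \ref{Lphi}. If a wave focuses in $k$ directions, cutting it off at the focal set produces an error of order $\ell^{k/2-1}$ in $L^1$. Our construction thus needs $k\geqslant3$ at both focal sets, that is, $n-1\geqslant6$. It does not cover $n=4,5,6$ or exponents that violate \eqref{H}, and we have not included damping terms. Finally, the solutions obtained here are not unique, even for zero data. Whether solutions with finite energy, or in a class where uniqueness holds, exist along the entire critical curves in high dimensions is a different question, which this method does not answer.

\end{document}
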